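# A short proof that word measures determine the stable primitivity rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puder and Shomroni proved that the stable primitivity rank of a word is the least decay exponent of certain stable Fourier coefficients of its word measures on the groups $S_m\wr S_N$. Their proof uses the Möbius-inversion theory of Puder–Parzanchevski and Hanany–Puder, and Wilton's rationality theorem. We give a short, self-contained proof that invokes neither. A product formula and a minimal-element argument replace the Möbius inversions. A parity criterion for lines in a tree replaces Wilton's theory of origamis.

## 1. Introduction

### 1.1 The theorem

Let $F$ be a free group with finite basis $X$, and let $w\in F$. For a function $\psi$ on a finite group, $\mathbb E_w[\psi]$ is the mean of $\psi(\alpha(w))$ over all homomorphisms $\alpha$ from $F$ to that group. We write $[\mathcal S]\in\{0,1\}$ for the truth value of a statement $\mathcal S$.

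**Graphs.** Graphs are directed, with edges labelled by $X$, and morphisms preserve directions and labels. A graph is *folded* if distinct edges with the same label have distinct initial vertices and distinct terminal vertices. Morphisms of folded graphs are immersions, so they are injective on fundamental groups [St]. Let $\Omega$ be the rose with fundamental group $F$. For a finite graph put
$$r(\Gamma)=-\chi(\Gamma)=\#\text{edges}-\#\text{vertices}.$$

Let $P=P_1\sqcup\dots\sqcup P_k$ be a finite folded graph whose components are oriented cycles. A *quotient* of $P$ is a surjective morphism from $P$ to a folded graph $\Gamma$, up to isomorphism. It is determined by the equivalence relation $\sim_\Gamma$ that it induces on the vertex set $V(P)$, so there are finitely many quotients. Write $\Delta\le\Gamma$ if $P\to\Gamma$ factors through the quotient $\Delta$.

Each $P_i$ defines, up to conjugacy, an element $u_i\ne1$ of the fundamental group $H$ of the component of $\Gamma$ containing its image. A *splitting* of this component is a decomposition $H=A_1*\dots*A_s$ into nontrivial factors such that each $u_j$ in the component is conjugate into a factor. It is *proper* if $s\ge2$.

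Call $\Gamma$ *irreducible* if no component has a proper splitting and $P\to\Gamma$ is not an isomorphism over any component. These are the "proper algebraic" morphisms of [PS2]. Such morphisms are automatically surjective.

**Stable primitivity rank** ([W2, Def. 10.6], [PS2, Def. 4.2]). Let $w\ne1$. After conjugating, assume $w$ is cyclically reduced, and let $C$ be the oriented cycle spelling it. A *diagram of degree $d\ge1$* consists of a $d$-sheeted cover $P\to C$ and a quotient $P\to\Gamma$ that is *efficient*, meaning injective on each fibre of $P\to C$. Since $\Gamma$ is folded, it suffices to check the fibre over one vertex. Define
$$s\pi(w)=\inf\{\,r(\Gamma)/d:\ \Gamma\text{ an irreducible diagram of degree }d\,\},$$
with $\inf\emptyset=\infty$, and put $s\pi(1)=-1$.

**Characters.** For a finite group $G$, regard $g\in G\wr S_N$ as a monomial matrix with underlying permutation $\sigma$. For a cycle $c$ of $\sigma$, let $g_c\in G$ be the product of the entries along $c$, defined up to conjugacy. Write $\xi^\nu$ for the irreducible character of a symmetric group indexed by a partition $\nu$.

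Let $\mu$ assign a partition $\mu(\phi)$ to each **nontrivial** irreducible character $\phi$ of $G$, with total size $d\ge1$. The associated stable irreducible character $\psi=(\psi_N)_{N\ge d}$ is
$$\psi_N(g)=\sum_{(B_\phi)}\ \prod_\phi\Big(\xi^{\mu(\phi)}(\sigma|_{B_\phi})\prod_{c\subseteq B_\phi}\phi(g_c)\Big).\tag{1}$$
The sum is over families of disjoint $\sigma$-invariant sets with $|B_\phi|=|\mu(\phi)|$. This is the classical induced-character description [CST, Ch. 2]. Taking $g=1$ gives $\dim\psi_N=\Theta(N^d)$. Put
$$\beta(w,\psi)=\liminf_{N\to\infty}\frac{-\log|\mathbb E_w[\psi_N]|}{\log\dim\psi_N}.$$
Let $\mathcal J$ be the set of all these $\psi$, for $G=S_m$ and all $m\ge2$.

**Theorem** (Puder–Shomroni [PS2, Thm. 1.2]). *For every $w\in F$,*
$$s\pi(w)=\inf_{\psi\in\mathcal J}\beta(w,\psi),$$
*and the infimum is attained.*

In particular, the measures that $w$ induces on finite groups determine $s\pi(w)$.

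### 1.2 Previous work and what is new

The only previous proof I know is that of [PS2]. It combines an expansion of $\mathbb E_w[\psi_N]$ over diagrams with two substantial inputs.

1. **Positivity** of certain moments of fixed-point counts [PS2, Thm. 1.7]. This is derived from algebraic–free factorization, several Möbius inversions, and the estimate [HP, Cor. 6.16], which extends the main analysis of [PP].
2. **Existence of an extremal diagram** [W3, Thm. A]. Wilton's proof, which covers more general invariants, unfolds graphs to make irreducibility visible. It then develops origamis to certify that the unfolded graphs remain $\pi_1$-injective.

Degree-one diagrams do not suffice for the second input: Ta Shma [TS, Thm. 1.14] recently disproved Wilton's conjecture that $s\pi(w)$ is always the primitivity rank minus one.

The theorem and these two inputs are known results. What is new is the proof, which includes both inputs. We replace irreducibility by a weaker condition, *nondegeneracy*, that gives the same infimum and has two useful properties.

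- **It passes to further quotients.** Together with a product formula, this gives positivity by a minimal-element argument (§3). No Möbius inversions or algebraic–free factorization are needed.
- **It is equivalent to a parity condition** on lines in the universal cover. This condition can be certified vertex by vertex on the folded graph itself (§4), so the question of $\pi_1$-injectivity never arises.

Besides (1), we use only Stallings folds and covering theory for graphs, the Kurosh subgroup theorem, and the rationality of the vertices of a rational polytope. The separate formulas in [PS2, §7] are not needed and are not reproved.

Several ideas are borrowed. Counting lifts by their images goes back to Nica [Ni], and our expansion (7) is a form of the induction formula in [PS2, §5]. The principle that each factor $1/m$ accounts for one identification of vertices is from [PP]. For nondegeneracy compare [W1, Def. 2.9], and for Whitehead graphs of lines in a tree see [CM]. The gluing equations follow the method of [Ca, W1, W3, PS1].

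## 2. Quotients and random covers

Call $P_i$ *free* in a quotient $\Gamma$ if its component has group $\langle u_i\rangle*K$, with every $u_j$ ($j\ne i$) in that component conjugate into $K$. Here $K$ may be trivial. Call $\Gamma$ *degenerate* if some $P_i$ is free. Irreducible quotients are nondegenerate.

To *pinch* a quotient $\Delta$ at $p,q\in V(P)$, identify their images and fold. Every fold is forced, so the result $\Delta'$ satisfies, for every quotient $\Gamma$,
$$[\Delta'\le\Gamma]=[\Delta\le\Gamma]\,[p\sim_\Gamma q].\tag{2}$$

**Lemma 1.**

(a) *If $\Delta\le\Gamma$ and $\Gamma$ is degenerate, then so is $\Delta$.*

(b) *If $\Gamma$ is nondegenerate but not irreducible, there is an irreducible $\Delta\le\Gamma$ with $r(\Delta)<r(\Gamma)$.*

(c) *A pinch raises $r$ by at most one. If it raises $r$, the result is not irreducible.*

*Proof.* (a) Let $P_i$ be free in $\Gamma$, with $H=\langle u_i\rangle*K$. Choose base points on $P_i$. The corresponding component of $\Delta$ then has group $H'$ with $u_i\in H'\le H$. By the Kurosh subgroup theorem [Se, I.5.5], $H'=\langle u_i\rangle*K'$, where every $H'\cap hKh^{-1}$ is conjugate in $H'$ into $K'$. So $P_i$ is free in $\Delta$.

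(b) For each component choose a splitting $H=A_1*\dots*A_s$ with $s$ maximal. By hypothesis, some component has $s\ge2$. Lift each cycle to the core of the cover corresponding to a factor into which it is conjugate. Let $\Delta$ be the disjoint union of the cores that receive a cycle.

By maximality, no component of $\Delta$ splits properly. In particular $P\to\Delta$ is onto, since a missed edge would give a proper splitting. It is not an isomorphism over any component, since the cycle in that component would be free in $\Gamma$. Thus $\Delta$ is irreducible. Finally,
$$\operatorname{rk}H-1=\sum_j(\operatorname{rk}A_j-1)+(s-1),$$
and all summands are nonnegative, so $r(\Delta)<r(\Gamma)$.

(c) Identifying two distinct vertices raises $r$ by one. It also creates a proper splitting, of the form $A*B$ if two components are joined and $A*\mathbb Z$ otherwise. Each subsequent fold either lowers $r$ or is a homotopy equivalence. If no fold lowers $r$, the splitting survives. ∎

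Efficiency passes from $\Gamma$ to every $\Delta\le\Gamma$. Hence (b) gives
$$s\pi(w)=\inf\{\,r(\Gamma)/d:\ \Gamma\text{ a nondegenerate diagram of degree }d\,\}.\tag{3}$$

**Random labels.** Assign independent uniform elements of a finite group $G$ to the edges of $\Gamma$. Multiplying along paths gives a homomorphism $\alpha$ from the group of each component to $G$. Conditioning on a spanning forest shows that these homomorphisms are uniform and independent. For nontrivial irreducible characters $\phi_1,\dots,\phi_k$ of $G$, put
$$M_\Gamma(\phi_1,\dots,\phi_k)=\mathbb E\prod_i\phi_i(\alpha(u_i)).$$
If $P_i$ is free, then $\alpha(u_i)$ is uniform and independent of the conjugacy classes of the other $\alpha(u_j)$. Since $\phi_i$ has mean zero,
$$M_\Gamma(\phi_1,\dots,\phi_k)=0\quad\text{if $\Gamma$ is degenerate.}\tag{4}$$

**Random covers.** Taking $G=S_n$ defines a random $n$-sheeted cover of $\Gamma$. For a morphism $\Delta\to\Gamma$ of finite folded graphs, let $L_n(\Delta\to\Gamma)$ be the expected number of its injective lifts to this cover.

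Order the vertices of $\Delta$, and order its edges. Let $a_v$ be the number of vertices before $v$ with the same image in $\Gamma$, and define $a_e$ likewise for edges. Assume $n\ge|V(\Delta)|$. When the vertices are placed in order, $v$ has $n-a_v$ available positions. Given the placement and the presence of the earlier edges, $e$ is present with probability $1/(n-a_e)$, because $\Delta$ is folded. Therefore
$$L_n(\Delta\to\Gamma)=\frac{\prod_v(n-a_v)}{\prod_e(n-a_e)}
=n^{-r(\Delta)}\prod_v\Big(1-\frac{a_v}n\Big)\prod_e\sum_{j\ge0}\Big(\frac{a_e}n\Big)^j.\tag{5}$$

## 3. Positivity

Let $\mathrm{std}_m=\mathrm{fix}-1$ be the standard irreducible character of $S_m$, and put $f_m(\Gamma)=M_\Gamma(\mathrm{std}_m,\dots,\mathrm{std}_m)$.

**Proposition 2.** *Let $\Sigma$ be a nondegenerate quotient of $P$. Let $\kappa$ be the least value of $r$ on nondegenerate quotients $\Delta\le\Sigma$, and let $c\ge1$ be the number of them attaining it. Then*
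$$f_m(\Sigma)=c\,m^{-\kappa}+O(m^{-\kappa-1}).$$
*In particular, $f_m(\Sigma)>0$ for all large $m$.*

*Proof.* Call these $c$ quotients *critical*. They are irreducible by Lemma 1(b). We expand $f_m(\Gamma)$ for all $\Gamma\le\Sigma$ at once.

*Step 1: the expansion.* For $S\subseteq\{1,\dots,k\}$, the product $\prod_{i\in S}\mathrm{fix}(\alpha(u_i))$ counts the lifts of $P_S=\bigsqcup_{i\in S}P_i$ to the random cover of $\Gamma$. Each lift factors uniquely as a quotient of $P_S$ followed by an injective lift. Hence
$$f_m(\Gamma)=\sum_S(-1)^{k-|S|}\sum_{\Delta\text{ quotient of }P_S}[\Delta^+\le\Gamma]\;L_m(\Delta\to\Gamma).$$
Here $\Delta^+$ is the quotient of $P$ obtained by adding the omitted cycles to $\Delta$ as separate components. Note that $r(\Delta^+)=r(\Delta)$.

Fix the orderings for each $\Delta$. Each $a_v$ in (5) is a fixed sum of indicators $[p\sim_\Gamma q]$ with $p,q\in V(P_S)$. So is each $a_e$, since two edges with the same label have the same image exactly when their initial vertices do. Substitute these sums into (5) and multiply out. By (2), for large $m$ this writes $f_m(\Gamma)$ as a series of terms
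$$\pm\,m^{-r(\Delta)-t}\,[\Delta^+\le\Gamma]\prod_{l=1}^t[p_l\sim_\Gamma q_l]\;=\;\pm\,m^{-r(\Delta)-t}\,[\Delta'\le\Gamma],$$
where $\Delta'$ is obtained from $\Delta^+$ by $t\ge0$ pinches. The list of terms does not depend on $\Gamma$, and each power of $m$ occurs finitely often. We discard the terms with $\Delta'\not\le\Sigma$, since they vanish for all $\Gamma\le\Sigma$.

*Step 2: the nondegenerate terms.* Consider a term with $r(\Delta)+t\le\kappa$ and $\Delta'$ nondegenerate. Then $S=\{1,\dots,k\}$, because an omitted cycle would be free in $\Delta'$. By Lemma 1(c),
$$\kappa\le r(\Delta')\le r(\Delta)+t\le\kappa.$$
So $\Delta'$ is critical, hence irreducible, and every pinch raised $r$. Lemma 1(c) now forces $t=0$. Thus these terms are exactly $+m^{-\kappa}[\Delta\le\Gamma]$, one for each critical $\Delta$.

*Step 3: the degenerate terms cancel.* Fix $j\le\kappa$. By Step 2, the coefficient of $m^{-j}$ in $f_m(\Gamma)$ is
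$$[j=\kappa]\sum_{\Delta\text{ critical}}[\Delta\le\Gamma]\;+\sum_{\Theta\le\Sigma\text{ degenerate}}b_\Theta\,[\Theta\le\Gamma],$$
with integers $b_\Theta$ independent of $\Gamma$. Suppose some $b_\Theta\ne0$. Choose such a $\Theta$ minimal for $\le$, and set $\Gamma=\Theta$. The whole coefficient is zero by (4). The first sum is zero by Lemma 1(a). The second sum is $b_\Theta$, a contradiction.

So every $b_\Theta$ vanishes. Setting $\Gamma=\Sigma$ finishes the proof. ∎

Taking $\Sigma$ to be the image of $P$ in $\Omega$, Proposition 2 and (4) recover [PS2, Thm. 1.7], and for $k=1$ the case of words in [PP, Thm. 1.8].

## 4. Extremal diagrams

### 4.1 A parity criterion

Let $T$ be the universal cover of a component of a quotient $\Gamma$, and let $H$ be the group of that component. The *lines* are the components of the pullback $P\times_\Gamma T$. The lines over $P_i$ are indexed by the cosets $h\langle u_i\rangle$, and the line $h\langle u_i\rangle$ embeds in $T$ as the axis of $hu_ih^{-1}$. Distinct lines may have the same image. Only finitely many pass through any vertex.

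Call a possibly infinite set of lines *even* if every edge of $T$ lies on an even number of its members.

**Lemma 3.** *A quotient is nondegenerate if and only if every line belongs to an even set.*

*Proof.* We work in one component.

*Step 1: evenness does not depend on the tree.* Let $H$ act freely on trees $T$ and $T'$ with finite quotients, and choose an equivariant map $\theta:V(T)\to V(T')$. Write $\gamma(p,q)$ for the sum modulo 2 of the edges on the geodesic from $p$ to $q$. Send each edge $\gamma(p,q)$ of $T$ to $\gamma(\theta p,\theta q)$. Each edge of $T'$ occurs in only finitely many of these images, so the rule extends linearly to infinite sums of edges.

Modulo 2, the axis of $h\ne1$ equals $\sum_{j\in\mathbb Z}\gamma(h^jp,h^{j+1}p)$ for any vertex $p$. So our map takes the axis of $h$ in $T$ to its axis in $T'$. A set of cosets whose axes sum to zero in $T$ therefore does so in $T'$, and conversely by symmetry. We may thus use the Cayley tree of any basis of $H$.

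*Step 2: a free cycle.* If $P_i$ is free, use a basis consisting of $u_i$ and a basis of $K$. An edge labelled $u_i$ lies on exactly one line, and that line belongs to no even set.

*Step 3: Whitehead's argument* [Wh]. Now suppose no cycle is free. Choose a basis minimizing the total length of the $u_i$ as cyclically reduced words. The Whitehead graph $W$ has the basis letters and their inverses as vertices. It has an edge joining $y^{-1}$ to $z$ for each occurrence of cyclically consecutive letters $yz$ in these words. It has no loops, and it has two further properties.

(i) *No vertex has degree one.* Otherwise some basis letter, counted with its inverse, occurs exactly once in all the words, say in $u_i$. Replacing that letter by $u_i$ gives a basis showing that $P_i$ is free.

(ii) *All neighbours of a vertex $x$ lie in one component of $W-x$.* Otherwise some component $A$ of $W-x$ contains a neighbour of $x$ but not $x^{-1}$. Consider the automorphism given on letters by
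$$y\mapsto x^{[y\in A]}\,y\,x^{-[y^{-1}\in A]}.$$
It fixes $x$, and it inserts $x^{[z\in A]-[y^{-1}\in A]}$ between consecutive letters $yz$. The insertion is trivial unless the corresponding edge of $W$ joins $A$ to $x$. In that case it cancels the adjacent letter $x^{\pm1}$. So the total length decreases, contradicting minimality.

*Step 4: growing an even set.* At any vertex $v$ of the Cayley tree, the vertices of $W$ correspond to the edges at $v$, and the edges of $W$ correspond to the lines through $v$.

Given a line, choose an edge $e$ on it. By (i), a second line passes through $e$. Select these two lines. Now treat the vertices of the tree in order of distance from $e$, maintaining the following property. When $v$ is reached, its incoming edge $x$ lies on zero or two selected lines, and no other selected line passes through $v$. (For the endpoints of $e$, the incoming edge is $e$.)

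If the number is zero, do nothing. If it is two, use (ii) to complete these two edges of $W$ to a simple cycle, possibly of length two, and select all lines of that cycle. Each edge at $v$ now lies on zero or two selected lines. The new lines avoid $x$, so they stay in the subtree beyond $v$, and the property is maintained.

The set of all selected lines is even and contains the given line. ∎

### 4.2 Gluing equations

**Proposition 4.** *If $w\ne1$ and $s\pi(w)<\infty$, the infimum in (3) is attained.*

*Proof.* For $A\subseteq V(C)$ and $x\in X$, let $\partial_x^+A$ be the set of $x$-edges of $C$ starting in $A$, and $\partial_x^-A$ the set of those ending in $A$.

A *tile* is a family $\tau$ of subsets of $V(C)$, with nonempty union $U_\tau$, such that $|\partial_x^\pm A|$ is even for all $A\in\tau$, all $x$ and both signs. There are finitely many tiles. The *sides* of $\tau$ are the $2|X|$ families $\partial_x^\pm\tau=\{\partial_x^\pm A:A\in\tau\}$. A side is *blank* if it equals $\{\emptyset\}$.

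A *tiling* consists of a finite nonempty set of vertices $v$, a tile $\tau_v$ at each, and, for every $x$, a bijection matching the nonblank sides $\partial_x^+\tau_v$ with equal nonblank sides $\partial_x^-\tau_{v'}$. Draw an $x$-edge from $v$ to $v'$ for each matched pair. This gives a folded graph $\Gamma$.

Define a graph $P$ with vertices $(p,v)$, where $p\in U_{\tau_v}$. Its edges are the pairs $(\varepsilon,e)$, where $e$ is an $x$-edge from $v$ to $v'$ and
$$\varepsilon\in\partial_x^+U_{\tau_v}=\partial_x^-U_{\tau_{v'}}.$$
Since every nonblank side is matched exactly once, $P\to C$ is a covering. The projection $P\to\Gamma$ is surjective and efficient. So each tiling gives a diagram. We claim that the diagrams obtained are exactly the nondegenerate ones.

*Tilings are nondegenerate.* Take a line, passing through $(p,\tilde v)$, say, where $\tilde v$ is a vertex of the tree $T$. Choose a member $A_{\tilde v}$ of the tile at $\tilde v$ that contains $p$. Matched sides are equal, so we can move outwards through $T$ and choose a member $A_y$ of the tile at each vertex $y$, with $\partial_x^+A_y=\partial_x^-A_{y'}$ along every $x$-edge from $y$ to $y'$. The points $(q,y)$ with $q\in A_y$ then form a union of lines that includes the given one. This set of lines is even, by the definition of a tile. Lemma 3 applies.

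*Nondegenerate diagrams come from tilings.* Let $v$ be a vertex of such a diagram, with lift $\tilde v$. By efficiency, the lines through $\tilde v$ correspond bijectively to a subset $U_v\subseteq V(C)$. An even set $Z$ picks out a subset $Z(\tilde v)\subseteq U_v$. Put
$$\tau_v=\{Z(\tilde v):Z\text{ even}\}.$$
Deck transformations permute the even sets, so $\tau_v$ does not depend on the lift. Its union is $U_v$ by Lemma 3.

The sets $\partial_x^+Z(\tilde v)$ and $\partial_x^-Z(\tilde v)$ record the lines of $Z$ on the $x$-edges leaving and entering $\tilde v$, respectively, and are empty when the edge in question does not exist. Hence they have even size, and the two ends of an edge give equal sides. These sides are nonblank because every edge lies on a line, and that line lies in an even set. So the $\tau_v$ form a tiling that gives back the diagram. This proves the claim.

Nonnegative integers $(t_\tau)$, not all zero, are the numbers of tiles of each type in some tiling exactly when
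$$\sum_{\tau:\ \partial_x^+\tau=\mathcal A}t_\tau=\sum_{\tau:\ \partial_x^-\tau=\mathcal A}t_\tau\qquad\text{for all $x\in X$ and all nonblank sides $\mathcal A$.}\tag{6}$$
If $s_\tau$ is the number of nonblank sides of $\tau$, the resulting diagram has
$$d=\frac1{|V(C)|}\sum_\tau|U_\tau|\,t_\tau,\qquad r=\sum_\tau\Big(\frac{s_\tau}2-1\Big)t_\tau.$$
The nonnegative real solutions of (6) with $d=1$ form a compact rational polytope. It is nonempty because $s\pi(w)<\infty$. The linear function $r$ attains its minimum on it at a rational point. Clearing denominators gives a nondegenerate diagram minimizing $r/d$. ∎

## 5. Proof of the theorem

If $w=1$, then $\mathbb E_w[\psi_N]=\dim\psi_N$, so $\beta(w,\psi)=-1=s\pi(w)$ for every $\psi$. Assume $w\ne1$, and let $\psi$ be given by (1), with $\mu$ of total size $d$.

**The expansion.** Group the terms of (1) by the cycle types $\lambda(\phi)$ of the permutations $\sigma|_{B_\phi}$. Given $\lambda=(\lambda(\phi))_\phi$, list all its parts as $d_1,\dots,d_k$, and let $\phi_i$ be the character to which $d_i$ belongs. Let $P^\lambda\to C$ be the cover with components of degrees $d_1,\dots,d_k$. Put
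$$\xi^\mu(\lambda)=\prod_\phi\xi^{\mu(\phi)}(\lambda(\phi)),\qquad z_\lambda=\prod_\phi z_{\lambda(\phi)},$$
where $z_\nu$ is the order of the centralizer of a permutation of cycle type $\nu$.

A uniform homomorphism $F\to G\wr S_N$ is the same as a random $N$-sheeted cover of $\Omega$ with independent uniform elements of $G$ on its edges. Let $g$ be the image of $w$, with permutation $\sigma$. A lift of $P^\lambda$ to this cover that is injective on fibres amounts to a choice of distinct cycles $c_1,\dots,c_k$ of $\sigma$, of lengths $d_1,\dots,d_k$, with a starting point on each. The product along the $i$th lifted cycle is $g_{c_i}$. Each family $(B_\phi)$ of type $\lambda$ arises from exactly $z_\lambda$ such lifts.

Each of these lifts factors uniquely as an efficient quotient $\Gamma$ of $P^\lambda$ followed by an injective lift of $\Gamma$. The edges of an embedded copy of $\Gamma$ carry independent uniform elements of $G$. Therefore
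$$\mathbb E_w[\psi_N]=\sum_\lambda\frac{\xi^\mu(\lambda)}{z_\lambda}\sum_{\substack{\Gamma\text{ efficient}\\\text{quotient of }P^\lambda}}M_\Gamma(\phi_1,\dots,\phi_k)\,L_N(\Gamma\to\Omega).\tag{7}$$
The sum is finite, and only its last factor depends on $N$. By (5), that factor is $N^{-r(\Gamma)}(1+O(1/N))$.

**The inequality.** By (4), only nondegenerate diagrams contribute to (7). If $s\pi(w)=\infty$, there are none by (3). Then $\beta(w,\psi)=\infty$ for every $\psi$, and we are done. Otherwise each has $r(\Gamma)\ge d\cdot s\pi(w)$, so $\mathbb E_w[\psi_N]=O(N^{-d\cdot s\pi(w)})$. As $\dim\psi_N=\Theta(N^d)$, we get $\beta(w,\psi)\ge s\pi(w)$.

**Equality.** By Proposition 4, there is a nondegenerate diagram of some degree $d$ with $r=d\cdot s\pi(w)$. Take $G=S_m$. Let $\mu(\mathrm{std}_m)$ be the one-row partition $(d)$, and let all other $\mu(\phi)$ be empty. Then $\xi^\mu(\lambda)=1$ for all $\lambda\vdash d$, and (7) gives
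$$\lim_{N\to\infty}N^{d\cdot s\pi(w)}\,\mathbb E_w[\psi_N]=\sum_{\lambda\vdash d}\frac1{z_\lambda}\sum_\Gamma f_m(\Gamma).$$
The inner sum runs over the nondegenerate efficient quotients of $P^\lambda$ with $r(\Gamma)=d\cdot s\pi(w)$. The set of these pairs $(\lambda,\Gamma)$ is finite, nonempty and independent of $m$. By Proposition 2, every term is positive once $m$ is large. For any such $m$,
$$\mathbb E_w[\psi_N]=\Theta\big(N^{-d\cdot s\pi(w)}\big),$$
so $\psi\in\mathcal J$ satisfies $\beta(w,\psi)=s\pi(w)$. ∎
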